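# Identification of Delay-Doppler Systems from $J$ Outputs: The Critical Density Is $J/(J+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how densely the delay-Doppler shifts of a linear time-varying system may be placed, off the grid, if the system is to be identified from its response to one probing signal at $J$ receive antennas. The critical density is $J/(J+1)$. Below it, an explicit regularized least-squares estimator recovers every shift and every gain from the response to a Gaussian, with error proportional to the noise level. This holds for every separated support of subcritical Beurling density with almost all gains, and for almost every realization of a stationary ergodic field of scatterers with gains in general position. Above the critical density, almost every realization of such a field has arbitrarily close perturbations with exactly the same response, and no other Schwartz probing signal improves the threshold. For one antenna the guarantee is uniform, needs no separation, and is attained at a cost linear in the area examined.

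## I. Introduction

The identification of a linear time-varying system from its response to a single probing signal is a basic problem in radar and wireless communication. Kailath [1] and Bello [2] related identifiability to the area of the support of the spreading function, and the threshold $1$ was established rigorously in [3], [4]. Heckel and Bölcskei [5] treated unknown supports composed of cells of a grid. There the threshold is $1/2$ for all systems and $1$ for almost all of them.

Point scatterers lead to systems of the form

$$
H=\sum_{\lambda\in\Lambda}a_\lambda W_\lambda,\qquad (W_\lambda x)(t)=e^{-\pi i\tau\nu}e^{2\pi i\nu t}x(t-\tau),\quad \lambda=\tau+i\nu, \tag{1}
$$

with a discrete set $\Lambda\subset\mathbb C$ that lies on no grid. Vlačić, Aubel, and Bölcskei [6] proved that a class of such systems with scalar gains and uniformly separated supports is stably identifiable by the Gaussian if its upper Beurling density is below $1/2$. They also proved this condition necessary for closed shift-invariant classes.

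Their theory leaves three questions open. It gives no method for finding the system. It excludes the standard model of random scattering, since a Poisson process is not separated and has infinite upper Beurling density. Finally, it does not say whether the gap between $1/2$ and the known-support threshold $1$ can be closed by receiving at several antennas. We answer these questions here.

### A. Fundamental limits with several outputs

With $J$ receive antennas, the shifts are common to all outputs and the gains are vectors $a_\lambda\in\mathbb C^J$. Each scatterer carries $J+1$ complex unknowns, while the outputs provide $J$ complex numbers per unit of time-frequency area. This count suggests the threshold $J/(J+1)$, and we prove that it is correct.

The same ratio is known in finite algebraic problems, namely in source localization with several snapshots [11] and in the decoding of interleaved Reed–Solomon codes [12]. In the present problem there are infinitely many unknowns, every scatterer contributes to every measurement, and recovery must withstand noise. We handle these difficulties by constructing entire functions of controlled growth that annihilate the system.

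### B. Recovery of the shifts and gains

Existing guarantees for off-grid recovery mostly concern finitely many scatterers probed by a long signal. They require a time-bandwidth product quadratic in the number of scatterers [7], or separation and logarithmic oversampling [8]–[10]. We work in the regime of [6], with a fixed pulse and scatterers spread over the plane, and we reach the exact constant.

Our estimator combines classical ingredients: the annihilating polynomials of Prony and Hermite–Padé, Capon's quadratic form [13], and Hankel forms on the Fock space [14]. Prony's method was applied to finite Gaussian Gabor sums in [15], and subspace methods for line spectra are analyzed in [16], [17]. The new point is to divide the Gaussian weight between the two arguments of the Hankel form in the ratio $J:1$, and to show that both parts suffice up to the critical density.

*Notation.* We write $x\cdot y=\sum_jx_jy_j$ for $x,y\in\mathbb C^J$, and $e_1,\dots,e_J$ for the standard basis. The closed disc of radius $r$ about $z$ is $B_r(z)$, and $B_r=B_r(0)$. The upper Beurling density of $\Lambda$ is $D^+(\Lambda)$. Positive constants $C,c$ may change from line to line.

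For $\gamma>0$, the Fock space $\mathcal F_\gamma$ consists of the entire functions with

$$
\|F\|_\gamma^2=\gamma\int_{\mathbb C}|F(z)|^2e^{-\pi\gamma|z|^2}\,dz<\infty .
$$

For vectors and matrices of functions, the squared norms of the entries are added. We let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and let $h_k$ be the Hermite functions, normalized as in [18, §3.4], so that

$$
\langle W_\lambda\varphi,h_k\rangle=(\pi^k/k!)^{1/2}\lambda^ke^{-\pi|\lambda|^2/2}. \tag{2}
$$

Throughout,

$$
\alpha=\frac J{J+1},\qquad \beta=\frac1{J+1}.
$$

## II. Contributions

### A. Systems and the estimator

A *system* is an operator (1) with $\Lambda$ locally finite, $a_\lambda\in\mathbb C^J\setminus\{0\}$, and $\sum|a_\lambda|(1+|\lambda|)^{-N}<\infty$ for some $N$. We observe the vector of tempered distributions

$$
y=H\varphi+v,\qquad \sup_{z\in\mathbb C}\big|\big(\langle v_j,W_z\varphi\rangle\big)_{j=1}^J\big|\le\varepsilon\le1 .
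$$

This is a bound in the modulation space $M^\infty$, so noise in $L^2$ or in any $M^p$ is covered. The system is encoded by the poles and residues of its Cauchy transform

$$
\mathcal C(\zeta)=\sum_{\lambda\in\Lambda}\frac{c_\lambda}{\zeta-\lambda},\qquad c_\lambda=a_\lambda e^{-\pi|\lambda|^2/2}.
$$

Fix $n\in\mathbb N$. Form the $J(n+1)\times(n+1)$ matrix $\Gamma$ and the positive definite matrix $A$ given by

$$
\Gamma_{(j,l),k}=\left[\binom{k+l}{k}\alpha^k\beta^l\right]^{1/2}\langle y_j,h_{k+l}\rangle\quad(0\le k,l\le n),\qquad A=I+\varepsilon^{-2}\Gamma^*\Gamma .
$$

Let $b(z)$ be the vector with entries $((\pi\alpha)^k/k!)^{1/2}z^k$, $0\le k\le n$. Let $L$ be the $\mathbb C^J$-valued linear map on polynomials with $L(z^k)=(k!/\pi^k)^{1/2}\langle y,h_k\rangle$. The estimator consists of the functions $p$ and $\widehat{\mathcal C}$ defined by

$$
p(\zeta)=b(\zeta)^TA^{-1}\overline{b(\zeta)},\qquad F_\zeta(z)=\frac{b(z)^TA^{-1}\overline{b(\zeta)}}{p(\zeta)},\qquad \widehat{\mathcal C}(\zeta)=L\!\left(\frac{1-F_\zeta(z)}{\zeta-z}\right).
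$$

It uses $2n+1$ Hermite coefficients per antenna and one matrix inversion. It needs no knowledge of the density, the separation, or the size of the gains.

**Definition 1 (Regular system).** A system is *regular* if the following two conditions hold.

- **(R1)** For some $\alpha'<\alpha$, a nonzero $\sigma\in\mathcal F_{\alpha'}$ vanishes on $\Lambda$.
- **(R2)** For some $\beta'<\beta$, there is a $J\times J$ matrix $\mathbf G$ with entries in $\mathcal F_{\beta'}$ such that $\det\mathbf G\not\equiv0$ and $a_\lambda^T\mathbf G(\lambda)=0$ for all $\lambda\in\Lambda$.

**Theorem 1 (Robust recovery).** *Let $H$ be regular and let $K\subset\mathbb C$ be compact. There is a constant $C=C(H,K)$ such that (i) and (ii) hold whenever $n\ge C\log(2/\varepsilon)$.*

*(i) With $\delta(\zeta)=\min\{1,\operatorname{dist}(\zeta,\Lambda)\}$,*

$$
C^{-1}(\delta(\zeta)+\varepsilon)\le\sqrt{p(\zeta)}\le C(\delta(\zeta)+\varepsilon),\qquad\zeta\in K .
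$$

*(ii) If $K\cap\Lambda=\varnothing$, then $|\widehat{\mathcal C}-\mathcal C|\le C\varepsilon$ on $K$.*

*(iii) If a system $H'$ satisfies (R1) and $H'\varphi=H\varphi$, then $H'=H$.*

For small $\varepsilon$, item (i) shows that within $K$ the set $\{p\le\varepsilon\}$ contains the scatterers and lies within $O(\sqrt\varepsilon)$ of $\Lambda$. Discs isolating the scatterers can therefore be read off from the data.

Let $D$ be a closed disc that meets $\Lambda$ only in an interior point $\lambda$, and let $\hat\lambda$ minimize $p$ on $D$. Items (i) and (ii) and the residue theorem give

$$
|\hat\lambda-\lambda|=O(\varepsilon),\qquad \left|\frac{e^{\pi|\hat\lambda|^2/2}}{2\pi i}\oint_{\partial D}\widehat{\mathcal C}(\zeta)\,d\zeta-a_\lambda\right|=O(\varepsilon). \tag{3}
$$

### B. Sufficient and necessary density conditions

**Definition 2 (Scattering field).** A *scattering field of intensity $\rho$* is a random system for which the marked point process $\{(\lambda,a_\lambda a_\lambda^*)\}$ is stationary and ergodic, has intensity $\rho\in(0,\infty)$, and satisfies $\mathbb E\sum_{\lambda\in\Lambda\cap[0,1]^2}|a_\lambda|<\infty$. It is *in general position* if, conditionally on $\Lambda$ and on all other gains, each $a_\lambda$ lies in any given proper subspace of $\mathbb C^J$ with probability zero.

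For $J=1$, general position is automatic.

**Theorem 2 (Sufficiency).** *A random system is almost surely regular in each of the following cases.*

*(i) $\Lambda$ is a fixed separated set with $D^+(\Lambda)<J/(J+1)$. The gains are independent, $\sup_\lambda\mathbb E|a_\lambda|<\infty$, and the directions $u_\lambda=a_\lambda/|a_\lambda|$ satisfy $\mathbb E\log|u_\lambda\cdot x|\ge-C_0$ for all $\lambda$ and all unit vectors $x$.*

*(ii) The system is a scattering field in general position with $\rho<J/(J+1)$.*

The competitor $H'$ in Theorem 1(iii) may have arbitrary gains. By Lemma 2 below, it may be any system whose support has upper Beurling density less than $J/(J+1)$.

**Theorem 3 (Necessity).** *Let $H$ be a scattering field with $\rho>J/(J+1)$.*

*(i) Almost surely there is a $c>0$ such that, for every $\delta>0$, some system $H'\ne H$ satisfies $H'\varphi=H\varphi$ and is obtained by changing each $\lambda$ and each $a_\lambda$ by at most $\delta e^{-c|\lambda|^2}$.*

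*(ii) Suppose that the law of $H$ is unchanged when the gains are multiplied by independent uniform phases, and let $x$ be any Schwartz function. Almost surely there is a nonzero square-summable family $(\dot a_\lambda,\dot\lambda)_{\lambda\in\Lambda}$ such that*

$$
H_s=\sum_\lambda(a_\lambda+s\dot a_\lambda)W_\lambda W_{s\dot\lambda}\quad\text{satisfies}\quad\|H_sx-Hx\|_{L^2}=O(s^2)\quad(s\to0).
$$

In (ii), noise of size $\varepsilon$ conceals parameter changes of size $\sqrt\varepsilon$, whatever the probing signal. No such family exists for a regular system probed by $\varphi$, as shown at the end of Section VI.

### C. Uniform guarantees for one output

For $J=1$, neither randomness nor separation is needed. Set

$$
d(\zeta)=\prod_{\lambda\in\Lambda\setminus\{\zeta\}}\min\{1,|\zeta-\lambda|\}.
$$

**Theorem 4 (Uniform recovery).** *Let $J=1$, $\theta<1/2$, and $R>0$. Suppose that $|a_\lambda|\le1$ and that every axis-parallel square of side $R$ contains at most $\theta R^2$ points of $\Lambda$. There is a constant $C=C(\theta,R)$ such that, for $n\ge C\log(2/\varepsilon)$, $\zeta\in B_1\setminus\Lambda$, and $\lambda\in\Lambda\cap B_2$,*

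$$
\frac{d(\zeta)}C\le\sqrt{p(\zeta)}\le C\Big(|\zeta-\lambda|+\frac{\varepsilon}{|a_\lambda|\,d(\lambda)}\Big),\qquad |\widehat{\mathcal C}(\zeta)-\mathcal C(\zeta)|\le\frac{C\varepsilon}{d(\zeta)^2}.
$$

Replacing $y$ by $W_{-z}y$ translates $\Lambda$ and changes only the phases of the gains. The theorem therefore applies at every center $z$. Given the Hermite coefficients, the matrices needed for a region covered by $S$ unit discs are computed in $O(S\log^3(2/\varepsilon))$ arithmetic operations. Up to scaling of the gains, this covers all systems in the sufficiency theorem of [6].

The exponent of $d(\zeta)$ is optimal, by a standard cluster example (cf. [26]). Let $1\le r\le\theta R^2$ and $\omega=e^{\pi i/r}$. Place the gains $(-1)^k\omega^k$ at the points $t\omega^k$, $0\le k<2r$, assigning even $k$ to one system and odd $k$ to another. By (2), the outputs differ by $O(t^{2r-1})$ as $t\to0$. The Cauchy transforms differ at the origin by order $1/t$, and $d(0)=t^r$.

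### D. Examples

Let $\Lambda$ be a Poisson process, a randomly translated lattice, or any other stationary ergodic point process. Attach i.i.d. gains of either of the following types:

- *Rayleigh fading:* $a_\lambda$ is a standard complex Gaussian vector.
- *Uniform linear array:* $a_\lambda=g_\lambda(1,e^{i\vartheta_\lambda},\dots,e^{i(J-1)\vartheta_\lambda})$, with $g_\lambda$ standard complex Gaussian and $\vartheta_\lambda$ an independent angle with a bounded density.

Both models satisfy all the assumptions on the gains in Theorems 2 and 3. The threshold is thus exactly $1/2$, $2/3$, and $3/4$ for one, two, and three antennas, and it tends to $1$ as $J\to\infty$.

Some assumption on the gains is unavoidable for $J\ge2$, since parallel gains reduce the problem to $J=1$. The constants in Theorem 1 depend on the realization, and the case $\rho=J/(J+1)$ is not decided here.

## III. Fock spaces, annihilators, and dimension counting

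The monomials are orthogonal in $\mathcal F_\gamma$, with $\|z^k\|_\gamma^2=k!/(\pi\gamma)^k$. The operators

$$
(U_\lambda F)(z)=e^{\pi\gamma(\bar\lambda z-|\lambda|^2/2)}F(z-\lambda)
$$

are unitary, and $U_zU_\lambda$ is a unimodular multiple of $U_{z+\lambda}$. The unit vectors $k_\lambda=U_\lambda1$ satisfy $\langle F,k_\lambda\rangle=F(\lambda)e^{-\pi\gamma|\lambda|^2/2}$. In particular, $|F(z)|\le\|F\|_\gamma e^{\pi\gamma|z|^2/2}$.

We use two published results.

- **Seip–Wallstén [19].** If $\Lambda$ is separated and $D^+(\Lambda)<\gamma$, then $\{k_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence in $\mathcal F_\gamma$.
- **Ohsawa–Takegoshi [20], [21].** If $\Phi$ is subharmonic on $\mathbb C$ and $\Phi(\zeta)>-\infty$, there is an entire $\sigma$ with $\sigma(\zeta)=1$ and $\int|\sigma|^2e^{-\Phi}(1+|z-\zeta|^2)^{-2}dz\le Ce^{-\Phi(\zeta)}$, where $C$ is absolute.

The following three lemmas are proved in the appendix.

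**Lemma 1 (Division).** *Let $|\zeta|\le r$. The following hold with $C=C(\gamma,r)$.*

*(i) $\|(F-F(\zeta))/(z-\zeta)\|_\gamma\le C\|F\|_\gamma$ for all $F\in\mathcal F_\gamma$.*

*(ii) Let $\mathbf G$ be a square matrix over $\mathcal F_\gamma$ with $\det\mathbf G(\zeta)=0$. There is a matrix $\mathbf G'$ with $\|\mathbf G'\|_\gamma\le C\|\mathbf G\|_\gamma$ such that, for $z\ne\zeta$, the matrices $\mathbf G'(z)$ and $\mathbf G(z)$ have the same range and $|\det\mathbf G'(z)|=|\det\mathbf G(z)|/|z-\zeta|$.*

**Lemma 2 (Annihilators).** *Suppose that every axis-parallel square of side $R$ contains at most $\theta R^2$ points of $\Lambda$, and let $\gamma>\theta$. For each $\zeta\in B_2\setminus\Lambda$ there is a $\sigma\in\mathcal F_\gamma$ that vanishes on $\Lambda$ and satisfies $\sigma(\zeta)=1$ and $\|\sigma\|_\gamma\le C(\theta,R,\gamma)/d(\zeta)$.*

The next lemma is a probabilistic form of the dimension count behind density theorems for Gabor systems [23], [24]. For related results on random zero sets, see [25].

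**Lemma 3 (Counting).** *Let $\Lambda$ be a stationary ergodic point process of intensity $\rho$, and let $T:\ell^2(\Lambda;\mathbb R^m)\to\mathcal F_\gamma^J$ be a random bounded real-linear operator. Suppose that, for every $z$, the pairs $(\Lambda+z,U_zT)$ and $(\Lambda,T)$ have the same law, up to orthogonal transformations of the individual summands $\mathbb R^m$.*

*(i) If $m\rho<2J\gamma$, then almost surely the range of $T$ is not dense.*

*(ii) If $m\rho>2J\gamma$, then almost surely $T$ is not injective.*

## IV. Proofs of Theorems 1 and 4

Both theorems follow from one quantitative statement.

**Proposition 1.** *Fix $\alpha'<\alpha$, $\beta'<\beta$, and $r>0$. There are $\eta>0$, $q<1$, and $C$, depending only on these numbers and $J$, with the following property. Put $M=\sum_\lambda|a_\lambda|e^{-\eta|\lambda|^2}$, and assume that $(1+M)q^n\le\varepsilon$ and $|\zeta|\le r$.*

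*(a) We have $\varepsilon\le C(1+M)\sqrt{p(\zeta)}$. Moreover, $|\sigma(\zeta)|\le C\|\sigma\|_{\alpha'}\sqrt{p(\zeta)}$ for every $\sigma\in\mathcal F_{\alpha'}$ vanishing on $\Lambda$.*

*(b) If $\lambda\in\Lambda\cap B_r$ and $G\in\mathcal F_{\beta'}^J$ satisfies $a_\mu\cdot G(\mu)=\delta_{\mu\lambda}$ for all $\mu\in\Lambda$, then $\sqrt{p(\zeta)}\le C(|\zeta-\lambda|+\varepsilon\|G\|_{\beta'})$.*

*(c) If $\mathbf G$ is as in (R2) and $\mathbf G(\zeta)=I$, then $|\widehat{\mathcal C}(\zeta)-\mathcal C(\zeta)|\le C\varepsilon\|\mathbf G\|_{\beta'}/\sqrt{p(\zeta)}$.*

*Proof.* Put $V(z)=(\langle v_j,W_z\varphi\rangle)_j$, so that $|V|\le\varepsilon$. By (2) and the inversion formula for the short-time Fourier transform, every polynomial $P$ satisfies

$$
L(P)=\sum_\lambda c_\lambda P(\lambda)+\int V(z)P(z)e^{-\pi|z|^2/2}dz. \tag{4}
$$

For scalar $F$ and $\mathbb C^J$-valued $G$, define

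$$
\Gamma_0(F,G)=\sum_\lambda F(\lambda)\,c_\lambda\cdot G(\lambda),\qquad \Gamma(F,G)=\sum_jL(FG_j)_j .
$$

On polynomials of degree at most $n$, the second form has the matrix $\Gamma$ in the normalized monomial bases of $\mathcal F_\alpha$ and $\mathcal F_\beta^J$. Since $\alpha+\beta=1$, (4) and the Cauchy–Schwarz inequality give

$$
|\Gamma(F,G)-\Gamma_0(F,G)|\le C\varepsilon\|F\|_\alpha\|G\|_\beta. \tag{5}
$$

For a polynomial $F=b^Tf$, put $N(F)^2=f^*Af=\|F\|_\alpha^2+\varepsilon^{-2}|\Gamma f|^2$. Then

$$
\sqrt{p(\zeta)}=\max_{F\ne0}\frac{|F(\zeta)|}{N(F)},\qquad F_\zeta(\zeta)=1,\qquad N(F_\zeta)=p(\zeta)^{-1/2}. \tag{6}
$$

Let $P_n$ denote Taylor truncation at degree $n$. Set $\alpha''=(\alpha+\alpha')/2$ and $\beta''=(\beta+\beta')/2$, and choose

$$
q^2=\max\{\alpha'/\alpha'',\beta'/\beta''\},\qquad \eta=\tfrac\pi4\min\{\alpha-\alpha',\beta-\beta'\}.
$$

Comparing the norms of monomials gives $\|\sigma-P_n\sigma\|_{\alpha''}\le q^n\|\sigma\|_{\alpha'}$, and likewise for $\beta',\beta''$. The pointwise bounds and $Mq^n\le\varepsilon$ then yield

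$$
|\Gamma_0(\sigma-P_n\sigma,G)|\le\varepsilon\|\sigma\|_{\alpha'}\|G\|_\beta,\qquad |\Gamma_0(F,G-P_nG)|\le\varepsilon\|F\|_\alpha\|G\|_{\beta'}. \tag{7}
$$

We also have $|\Gamma(F,P_nG)|\le\varepsilon N(F)\|G\|_{\beta'}$ when $\deg F\le n$. Together with (5) and (7), this gives

$$
|\Gamma_0(F,G)|\le C\varepsilon N(F)\|G\|_{\beta'}\qquad(\deg F\le n,\ G\in\mathcal F_{\beta'}^J). \tag{8}
$$

(a) The bound $|\Gamma_0(1,G)|\le M\|G\|_\beta$ and (5) give $N(1)\le C(1+M)/\varepsilon$. The first claim now follows from (6).

If $\sigma$ vanishes on $\Lambda$, then $\Gamma_0(\sigma,\cdot)=0$, so (5) and (7) give $N(P_n\sigma)\le C\|\sigma\|_{\alpha'}$. Hence

$$
|\sigma(\zeta)|\le|P_n\sigma(\zeta)|+Cq^n\|\sigma\|_{\alpha'}\le C\|\sigma\|_{\alpha'}\big(\sqrt{p(\zeta)}+q^n\big).
$$

Finally, $q^n\le\varepsilon/(1+M)\le C\sqrt{p(\zeta)}$ by the first claim.

(b) Here $\Gamma_0(F,G)=F(\lambda)e^{-\pi|\lambda|^2/2}$, so (8) gives $|F(\lambda)|\le C\varepsilon N(F)\|G\|_{\beta'}$. Cauchy's estimate gives $|F(\zeta)-F(\lambda)|\le C|\zeta-\lambda|N(F)$. Now apply (6).

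(c) The hypotheses force $\zeta\notin\Lambda$. Apply (4) to $P=(1-F_\zeta)/(\zeta-z)$. By Lemma 1(i), the noise term is at most $C\varepsilon\|P\|_\alpha\le C\varepsilon N(F_\zeta)$. Up to this error,

$$
\mathcal C(\zeta)-\widehat{\mathcal C}(\zeta)=\sum_\lambda\frac{c_\lambda F_\zeta(\lambda)}{\zeta-\lambda}. \tag{9}
$$

The function $G^j(z)=(I-\mathbf G(z))e_j/(\zeta-z)$ satisfies $\|G^j\|_{\beta'}\le C\|\mathbf G\|_{\beta'}$ and $c_\lambda\cdot G^j(\lambda)=c_\lambda\cdot e_j/(\zeta-\lambda)$. The $j$th component of the sum in (9) is therefore $\Gamma_0(F_\zeta,G^j)$. The claim follows from (6) and (8), since $\|\mathbf G\|_{\beta'}\ge c$. ∎

*Proof of Theorem 1.* Choose $r$ such that $B_r$ contains the $1$-neighborhood of $K$. After finitely many applications of Lemma 1, we may assume that the zeros of $\sigma$ in $B_r$ are simple and belong to $\Lambda$, and that $\det\mathbf G$ has no zeros in $B_r\setminus\Lambda$. Then $|\sigma|\ge c\,\delta$ on $K$, and Proposition 1(a) gives the lower bound in (i).

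For $\lambda\in\Lambda\cap B_r$, further divisions at $\lambda$ make $\mathbf G(\lambda)$ invertible and preserve the conditions at all other points of $\Lambda$. A combination of the resulting columns is a function $G_\lambda\in\mathcal F_{\beta'}^J$ with

$$
a_\mu\cdot G_\lambda(\mu)=\delta_{\mu\lambda}\qquad(\mu\in\Lambda). \tag{10}
$$

Proposition 1(b) and the trivial bound $p\le|b|^2\le C$ give the upper bound in (i). For (ii), apply Proposition 1(c) to $\mathbf G(z)\mathbf G(\zeta)^{-1}$.

For (iii), equality of the outputs and (2) imply

$$
\sum_{\lambda\in\Lambda}c_\lambda f(\lambda)=\sum_{\lambda\in\Lambda'}c'_\lambda f(\lambda)
$$

for all polynomials $f$. By Taylor approximation, this extends to all $f\in\mathcal F_\gamma$ with $\gamma<1$. Let $\sigma'$ be the function in (R1) for $H'$.

If $\lambda\in\Lambda\setminus\Lambda'$, divide so that $\sigma'(\lambda)\ne0$. Test the $j$th component of the identity with $\sigma'(G_\lambda)_j$ and sum over $j$. This gives $\sigma'(\lambda)=0$, a contradiction. Hence $\Lambda\subset\Lambda'$.

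For each $\lambda\in\Lambda'$, now test with $\sigma'$ after dividing out its zero at $\lambda$. This shows that the two gains at $\lambda$ agree. ∎

*Proof of Theorem 4.* Take $\alpha'=\beta'\in(\theta,1/2)$ and $r=2$. The number $M$ is bounded in terms of $\theta$ and $R$. The function from Lemma 2 serves as $\sigma$ in Proposition 1(a) and as $\mathbf G$ in (c). For (b), apply Lemma 2 to $\Lambda\setminus\{\lambda\}$ at the point $\lambda$, and divide the resulting function by $a_\lambda$. ∎

## V. Proof of Theorem 2

### A. Fixed supports

Condition (R1) follows from Lemma 2. To prove (R2), choose $\gamma_0<\gamma<\beta$ with $D^+(\Lambda)<J\gamma_0$. We construct approximate dual functions on large discs and then correct them. Steps 1 and 2 take place in $\mathcal F_{\gamma_0}^J$.

*Step 1: A determinant bound.* Tile the plane by large congruent squares. In each square, distribute the points of $\Lambda$ as evenly as possible among classes $\Lambda_1,\dots,\Lambda_J$. Choose one further point near the center of each square, so that these points form a set $Z$ disjoint from $\Lambda$ and $\Lambda\cup Z$ is separated. If the squares are large enough, then $D^+(\Lambda_j\cup Z)<\gamma_0$ for every $j$.

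Let $\Delta_r\le1$ be the norm of the exterior product of the unit vectors

$$
k_\lambda\bar u_\lambda\quad(\lambda\in\Lambda\cap B_r),\qquad k_ze_j\quad(z\in Z\cap B_r,\ 1\le j\le J).
$$

If each $u_\lambda$ with $\lambda\in\Lambda_j$ is replaced by $e_j$, the Seip–Wallstén theorem bounds this norm below by $e^{-Cr^2}$.

For any linear map $\Theta$ from $\mathbb C^J$ into a Hilbert space, we have

$$
\mathbb E\log\|\Theta\bar u_\lambda\|\ge\log\|\Theta e_j\|-C_0 .
$$

Indeed, this follows by pairing $\Theta\bar u_\lambda$ with the unit vector in the direction of $\Theta e_j$. The exterior product is linear in each $\bar u_\lambda$, so replacing the directions one at a time gives $\mathbb E\log(1/\Delta_r)\le Cr^2$. By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$
\log(1/\Delta_r)\le r^{5/2}\qquad\text{for all sufficiently large powers of two }r. \tag{11}
$$

*Step 2: Dual functions on a disc.* Fix such an $r$. Let $P$ be the projection onto the orthogonal complement of the vectors $k_\lambda\bar u_\lambda$, $\lambda\in\Lambda\cap B_r$. Put $\Delta(z)=\|\bigwedge_jP(k_ze_j)\|\le1$. The Hadamard–Fischer inequality gives $\Delta_r\le\prod_{z\in Z\cap B_r}\Delta(z)$.

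Let $\lambda\in\Lambda\cap B_{r/4}$ and $\ell=r^{3/4}$. The disc $B_\ell(\lambda)$ contains at least $c\ell^2$ points of $Z$. By (11), one of them, say $z_0$, satisfies $\Delta(z_0)\ge e^{-Cr}$.

Let $\mathbf G$ have the columns $P(k_{z_0}e_j)$, so that $u_\mu^T\mathbf G(\mu)=0$ for all $\mu\in\Lambda\cap B_r$. Apply $U_{-\lambda}$ to move $\lambda$ to the origin. Then $f=\det\mathbf G$ satisfies

$$
|f(z)|\le e^{C|z|^2},\qquad |f(z_0)|\ge\Delta(z_0)^2\ge e^{-Cr},\qquad |z_0|\le\ell .
$$

By Jensen's formula, $f$ has at most $C\ell^2$ zeros in $B_{2\ell}$. Let $g$ be $f$ divided by the monic polynomial with these zeros. The maximum principle on $B_{3\ell}$ gives $|g|\le e^{C\ell^2}$ there, while $|g(z_0)|\ge e^{-C\ell^2\log\ell}$. Since $g$ has no zeros in $B_{2\ell}$, Harnack's inequality yields $|g(0)|\ge e^{-C\ell^2\log\ell}$.

Let $s\le1$ be a separation constant of $\Lambda$. Use Lemma 1(ii) to remove all zeros of $f$ in $\{|z|<s\}$. The resulting matrix has norm at most $e^{C\ell^2}$, and its determinant at $0$ has modulus at least $e^{-C\ell^2\log\ell}$. It still satisfies the conditions at all points other than $\lambda$.

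Taking a combination of its columns and translating back, we obtain, for large $r$, a function $G_\lambda$ with

$$
\|G_\lambda\|_{\gamma_0}\le e^{r^{7/4}},\qquad u_\mu\cdot G_\lambda(\mu)\,e^{-\pi\gamma_0|\mu|^2/2}=\delta_{\mu\lambda}\quad(\mu\in\Lambda\cap B_r).
$$

*Step 3: Correction.* Let $r_0$ be a large power of two. For each $\lambda\in\Lambda$, use Step 2 with the least power of two $r(\lambda)\ge\max\{4|\lambda|,r_0\}$, and put $\omega_\lambda=e^{r(\lambda)^{7/4}}$. Multiply $G_\lambda$ by $e^{\pi(\gamma-\gamma_0)(\bar\lambda z-|\lambda|^2/2)}$, keeping the same name. Then

$$
|G_\lambda(z)|e^{-\pi\gamma|z|^2/2}\le\omega_\lambda e^{-c|z-\lambda|^2},
$$

and in particular $\|G_\lambda\|_\gamma\le C\omega_\lambda$.

The entries

$$
E_{\mu\lambda}=u_\mu\cdot G_\lambda(\mu)e^{-\pi\gamma|\mu|^2/2}-\delta_{\mu\lambda}
$$

vanish unless $|\mu|>r(\lambda)$. In that case $|\mu-\lambda|\ge3|\mu|/4$ and $r(\mu)\le8|\mu|$. Therefore

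$$
\sum_\mu\omega_\mu|E_{\mu\lambda}|\le\sum_{\mu\in\Lambda,\ |\mu|>r_0}e^{C|\mu|^{7/4}-c|\mu|^2}\le\frac12
$$

if $r_0$ is large enough. Thus $I+E$ is invertible on the weighted space $\ell^1(\omega)$. Consequently, for every sequence in $\ell^1(\omega)$, some $G\in\mathcal F_\gamma^J$ has these values of $u_\lambda\cdot G(\lambda)e^{-\pi\gamma|\lambda|^2/2}$.

Fix $\zeta\notin\Lambda$. We can in particular find $G^j\in\mathcal F_\gamma^J$ with $u_\lambda\cdot G^j(\lambda)=u_\lambda\cdot e_j/(\zeta-\lambda)$ for all $\lambda$. The matrix with columns $e_j-(\zeta-z)G^j(z)$ equals $I$ at $\zeta$. It satisfies (R2) for every $\beta'\in(\gamma,\beta)$. ∎

### B. Stationary fields

Put $w_\lambda=(\sum_{\mu\in\Lambda}e^{-|\lambda-\mu|})^{-1}\in(0,1]$. By Schur's test, the operator

$$
T(x)=\sum_\lambda x_\lambda w_\lambda k_\lambda\bar u_\lambda
$$

is bounded from $\ell^2(\Lambda;\mathbb C)$ to $\mathcal F_\gamma^J$. Lemma 3(i) applies with $m=2$. It shows that, if $\rho<J\gamma$, then almost surely some nonzero $G\in\mathcal F_\gamma^J$ satisfies $a_\lambda\cdot G(\lambda)=0$ for all $\lambda$. The scalar case of this argument, with $\rho<\gamma<\alpha$, proves (R1).

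For (R2) we need $J$ independent solutions. Choose $\beta'$ with

$$
\rho/J<\beta'<\beta,\qquad (J-1)\beta'<\rho .
$$

Let $Y$ be the space of all $G\in\bigcup_{\gamma<\beta'}\mathcal F_\gamma^J$ with $a_\lambda\cdot G(\lambda)=0$ for all $\lambda$. Let $r$ be the largest number of elements of $Y$ that are linearly independent at some point. We have just shown that $r\ge1$.

Define $Y^\lambda$ in the same way as $Y$, but without the condition at $\lambda$, and put $E^\lambda=\{G(\lambda):G\in Y^\lambda\}$. Since $(z-\lambda)Y^\lambda\subset Y$, we have $\dim E^\lambda\le r$.

The subspace $E^\lambda$ is determined by $\Lambda$ and the gains other than $a_\lambda$. By general position, almost surely either $E^\lambda=\{0\}$ or $a_\lambda$ does not annihilate $E^\lambda$. In both cases,

$$
\dim\{G(\lambda):G\in Y\}\le r-1\qquad\text{for every }\lambda\in\Lambda .
$$

Choose $r$ elements of $Y$ with an $r\times r$ minor that is not identically zero. This minor vanishes on $\Lambda$ and is bounded by $Ce^{\pi r\beta'|z|^2/2}$. The ergodic theorem gives $\#(\Lambda\cap B_t)\sim\rho\pi t^2$, so Jensen's formula implies $\rho\le r\beta'$. Hence $r>J-1$, which is (R2). ∎

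## VI. Proof of Theorem 3

Let $\Lambda_0$ consist of the points $\lambda\in\Lambda$ that satisfy $1/M\le|a_\lambda|\le M$ and have distance at least $1/M$ from the rest of $\Lambda$. This process is stationary and ergodic. For large $M$, its intensity $\rho_0$ exceeds $J/(J+1)$. Only points of $\Lambda_0$ will be perturbed, and all sums in the proofs of (i) and (ii) run over $\Lambda_0$.

*Proof of (i).* Choose $\gamma>1$ with $(J+1)\rho_0>J\gamma$. Apply Lemma 3(ii), with $m=2J+2$, to the bounded operator

$$
T(x,t)=\sum_\lambda U_\lambda(x_\lambda+t_\lambda z\bar u_\lambda),\qquad x_\lambda\in\mathbb C^J,\quad t_\lambda\in\mathbb C .
$$

For $G\in\mathcal F_\gamma^J$ we have

$$
\langle G,U_\lambda(z\bar u_\lambda)\rangle=(\pi\gamma)^{-1}e^{-\pi\gamma|\lambda|^2/2}\,u_\lambda\cdot\big(G'(\lambda)-\pi\gamma\bar\lambda G(\lambda)\big).
$$

A nonzero element of $\ker T$ therefore gives $b_\lambda\in\mathbb C^J$ and $t_\lambda\in\mathbb C$, not all zero, such that

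$$
\sum_\lambda\big(b_\lambda f(\lambda)+t_\lambda a_\lambda f'(\lambda)\big)=0\quad(f\in\mathcal F_\gamma),\qquad |b_\lambda|+|t_\lambda|\le C(1+|\lambda|)e^{-\pi\gamma|\lambda|^2/2}. \tag{12}
$$

We turn this infinitesimal relation into an exact one. Define

$$
\Phi(z)=\sum_\lambda\Big(\frac{b_\lambda}{z-\lambda}+\frac{t_\lambda a_\lambda}{(z-\lambda)^2}\Big),\qquad S(z)=\sum_\lambda\frac{s_\lambda}{z-\lambda},\qquad s_\lambda=t_\lambda e^{\pi|\lambda|^2/2}.
$$

Since $\gamma>1$, we have $|s_\lambda|\le Ce^{-c|\lambda|^2}$. Let $D_\lambda$ be the open disc of radius $1/(3M)$ about $\lambda$, and let $\Omega$ be the complement of the union of these discs. Then $S$ is bounded on $\Omega$.

Apply (12) to $f(w)=(1-e^{\pi\gamma\bar z(w-z)})/(z-w)$. This shows that $\Phi(z)$ is the value of the functional in (12) on $e^{\pi\gamma\bar z(w-z)}/(z-w)$. Using

$$
|e^{\pi\gamma\bar z(\lambda-z)}|\,e^{-\pi\gamma|\lambda|^2/2}=e^{-\pi\gamma|z|^2/2}e^{-\pi\gamma|z-\lambda|^2/2},
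$$

we obtain

$$
|\Phi(z)|\le C(1+|z|)^2e^{-\pi\gamma|z|^2/2}\qquad(z\in\Omega). \tag{13}
$$

For small $\eta>0$, put

$$
\Psi=\frac{\eta\Phi}{1-\eta S}.
$$

The denominator has modulus at least $1/2$ on $\Omega$. By Rouché's theorem, $(z-\lambda)(1-\eta S(z))$ has exactly one zero $\lambda'$ in $D_\lambda$. It satisfies $|\lambda'-\lambda|\le2\eta|s_\lambda|$, and $\lambda'\ne\lambda$ exactly when $t_\lambda\ne0$.

If $t_\lambda\ne0$, then $\Psi$ has a simple pole at $\lambda$ with residue $-t_\lambda a_\lambda/s_\lambda=-c_\lambda$. In every case, therefore, the only possible singularity of $c_\lambda/(z-\lambda)+\Psi(z)$ in $D_\lambda$ is a simple pole at $\lambda'$. Call its residue $c'_\lambda$. For every $k\ge0$,

$$
c'_\lambda(\lambda')^k-c_\lambda\lambda^k=\frac1{2\pi i}\oint_{\partial D_\lambda}z^k\Psi(z)\,dz. \tag{14}
$$

Put $a'_\lambda=c'_\lambda e^{\pi|\lambda'|^2/2}$. From (14) with $k=0$, (13), and $\gamma>1$, we get $|a'_\lambda-a_\lambda|\le C\eta e^{-c|\lambda|^2}$.

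Now sum (14) over $\lambda$. Deform the contours to a large circle with detours around the discs $D_\lambda$. Its length is at most a constant times its radius, so by (13) the sum is zero.

Let $H'$ be obtained by replacing $(\lambda,a_\lambda)$ with $(\lambda',a'_\lambda)$ for $\lambda\in\Lambda_0$. By (2), $H'\varphi$ and $H\varphi$ have the same Hermite coefficients, and hence are equal. If some $t_\lambda\ne0$, a scatterer has moved. Otherwise $\Psi=\eta\Phi\ne0$, and a gain has changed. Thus $H'\ne H$. ∎

*Proof of (ii).* Put $\partial_\xi x=\frac d{ds}W_{s\xi}x|_{s=0}$, and define the real-linear operator

$$
T(\dot a,\dot\lambda)=\sum_\lambda W_\lambda\big(\dot a_\lambda x+a_\lambda\partial_{\dot\lambda}x\big)\in L^2(\mathbb R)^J .
$$

It is bounded, because $\Lambda_0$ is separated, the gains on $\Lambda_0$ are bounded, and $x$ is a Schwartz function.

We have $W_zW_\lambda=e^{\pi i\operatorname{Im}(z\bar\lambda)}W_{z+\lambda}$, and the assumption on the phases absorbs this factor into the gains. The Bargmann transform maps $L^2(\mathbb R)$ unitarily onto $\mathcal F_1$ and turns $W_z$ into $U_{\bar z}$. After reflecting $\Lambda_0$, Lemma 3(ii) therefore applies with $\gamma=1$ and $m=2J+2$.

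It gives a nonzero element of $\ker T$. For this element, Taylor's formula yields

$$
\|H_sx-Hx\|_{L^2}\le Cs^2\sum_\lambda\big(|\dot a_\lambda|^2+|\dot\lambda|^2\big). \qquad ∎
$$

*Remark.* For a regular system and $x=\varphi$, such a family would give the identity in (12), summed over $\Lambda$, for all $f\in\mathcal F_\gamma$ with $\gamma<1$, where $t_\lambda=\dot\lambda e^{-\pi|\lambda|^2/2}$. Choose $\sigma$ with a simple zero at $\lambda$. Testing with $\sigma G_\lambda$, where $G_\lambda$ is from (10), gives $t_\lambda=0$. Once all $t_\lambda$ vanish, testing with $\sigma/(z-\lambda)$ gives $b_\lambda=0$. The family is therefore zero.

## Appendix: proofs of auxiliary results

*Proof of Lemma 1.* (i) Outside $B_1(\zeta)$, the quotient is bounded by $|F|+|F(\zeta)|$. Inside $B_1(\zeta)$, it is bounded by $C\|F\|_\gamma$, by the maximum principle.

(ii) Multiply $\mathbf G$ on the right by a constant unitary matrix that makes the first column vanish at $\zeta$. Divide this column by $z-\zeta$ and apply (i). ∎

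*Proof of Lemma 2.* We use the weight of [22]. Fix $\theta'\in(\theta,\gamma)$. A disc of radius $r$ contains at most $\theta\pi(r+2R)^2$ points of $\Lambda$. Choose $r\ge1$ so large that this is at most $\theta'\pi r^2$, and put

$$
\psi(z)=\sum_{\lambda\in\Lambda\cap B_r(z)}\Big(\log\frac{|z-\lambda|^2}{r^2}+1-\frac{|z-\lambda|^2}{r^2}\Big)\le0 .
$$

Each summand, extended by zero, is $C^1$ across the circle $|z-\lambda|=r$. Hence, in the sense of distributions,

$$
\Delta\psi=4\pi\sum_\lambda\delta_\lambda-4r^{-2}\#(\Lambda\cap B_r(z))\ge-4\pi\theta' .
$$

Thus $\Phi=\psi+\pi\theta'|z|^2$ is subharmonic, and $e^{-\Phi(\zeta)}\le C/d(\zeta)^2$.

Let $\sigma$ be given by the Ohsawa–Takegoshi theorem. It vanishes on $\Lambda$, because $e^{-\Phi}$ is not integrable near any point of $\Lambda$. Since $\psi\le0$ and $\theta'<\gamma$, we also have $\|\sigma\|_\gamma^2\le Ce^{-\Phi(\zeta)}$. ∎

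*Proof of Lemma 3.* Regard all spaces as real Hilbert spaces, and let $V$ be the partial isometry in the polar decomposition of $T$. Let $I_\lambda$ be the inclusion of the summand at $\lambda$. Define the isometries $E_z:\mathbb C^J\to\mathcal F_\gamma^J$ by $E_zx=k_zx$. They satisfy $\gamma\int E_zE_z^*\,dz=I$.

Put $\kappa(\lambda,z)=\gamma\|E_z^*VI_\lambda\|_{\mathrm{HS}}^2$. Then

$$
\int\kappa(\lambda,z)\,dz=\|VI_\lambda\|_{\mathrm{HS}}^2\le m,\qquad \sum_\lambda\kappa(\lambda,z)=\gamma\|E_z^*V\|_{\mathrm{HS}}^2\le2J\gamma .
$$

The first inequality is an equality if $T$ is injective. The second is an equality if $T$ has dense range.

Let $\mathcal A$ be either of these two events. By the invariance assumption, the measure

$$
B\times B'\longmapsto\mathbb E\Big[\mathbf 1_{\mathcal A}\sum_{\lambda\in\Lambda\cap B}\int_{B'}\kappa(\lambda,z)\,dz\Big]
$$

is invariant under diagonal translations. Tiling the plane by translates of $Q=[0,1)^2$ shows that it gives equal mass to $Q\times\mathbb C$ and $\mathbb C\times Q$. Averaging over translates of $Q$ and using the ergodic theorem also gives $\mathbb E[\mathbf 1_{\mathcal A}\#(\Lambda\cap Q)]=\rho\,\mathbb P(\mathcal A)$.

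For the event of dense range, we obtain $2J\gamma\,\mathbb P(\mathcal A)\le m\rho\,\mathbb P(\mathcal A)$. For the event of injectivity, we obtain $m\rho\,\mathbb P(\mathcal A)\le2J\gamma\,\mathbb P(\mathcal A)$. These inequalities prove (i) and (ii), respectively. ∎
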